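\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\XX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\qq}{\mathsf q}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Analytic torsion of log-Enriques surfaces by smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Yoshikawa expressed the analytic torsion of a log-Enriques surface
with $k$ singular points of type $\frac14(1,1)$, up to a constant, as a power
of the Petersson norm of a Borcherds product. We give a short proof by
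smoothing the surface to Enriques surfaces and passing to the limit in the
known formula for these. The limit is controlled by Hardy's inequality, the
min-max principle and finite propagation speed. The proof also shows that the
constant has the form $AB^{k}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic analytic torsion is a combination of regularized determinants of
the Dolbeault Laplacians. Ray and Singer \cite{RS}, who defined it, found that
for elliptic curves it is given by the discriminant modular form. Yoshikawa
\cite{Y04} proved the analogous formula for Enriques surfaces, where the
Borcherds $\Phi$-function \cite{B96} takes the place of the discriminant. In
\cite{Y09,Y13} he treated $K3$ surfaces with many other involutions.

Dai and Yoshikawa \cite{DY} carried the subject over to singular surfaces.
A \emph{good log-Enriques surface} is a normal projective surface $Y$ with
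$H^{1}(Y,\OO_Y)=0$ and $2K_Y\sim0$, whose singular locus consists of $k\geq1$
points of type $\frac14(1,1)$. One has $k\leq10$, and for $k=10$ the moduli
space is a point. For $k\leq9$, the period $\varpi(Y)$ lies in the modular
variety of the cohomology lattice of a Del Pezzo surface $V$ of degree $k$.
This variety carries a Borcherds product $\Phi_V$ of weight $k+4$ (see
Section~\ref{sec:products}). Choose a Ricci-flat orbifold K\"ahler form
$\omega$ on $Y$ \cite{Ko}, and let $\tau(Y,\omega)$ be its analytic torsion.
The invariant of \cite[\S8.1]{DY} is
$$
\tau(Y):=\Vol(Y,\omega)^{\frac{4-k}{8}}\,\tau(Y,\omega).
$$

\begin{theorem}\label{thm:main}
There are absolute constants $A,B>0$ such that, for $1\leq k\leq9$, every good
log-Enriques surface $Y$ with $k$ singular points satisfies
$$
\tau(Y)=AB^{k}\,\|\Phi_V(\varpi(Y))\|^{-1/4}.
$$
\end{theorem}

With an unspecified constant $C_k$ in place of $AB^{k}$, this is the main
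theorem of \cite{DY}. The proof given there, the only earlier one known to us,
\emph{resolves} the nodal $K3$ surface $X$ covering $Y$. It glues in
Eguchi--Hanson metrics depending on two parameters, proves uniform Ricci,
Sobolev and pointwise heat kernel estimates, and computes iterated limits of
partial torsions and of Bott--Chern terms. It ends by applying the formula of
\cite{Y09,Y13} for $K3$ surfaces whose involution fixes $k$ rational curves.

We \emph{smooth} $X$ instead. The involution then becomes free, so only the
formula for Enriques surfaces is needed. In its equivariant form, that formula
holds for every invariant K\"ahler metric without any curvature term. We may
therefore restrict a single metric from the total space to all the fibers.
Under the degeneration, $\Phi$ turns into its quasi-pullback $\Phi_V$. The
logarithm of the equivariant torsion splits into two parts. The first depends
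only on the standard quadric $x_1^2+x_2^2+x_3^2=\epsilon$, so it is the same
at each node of each $X$ and we never have to compute it. The second is a
rapidly convergent sum over the spectrum, for which convergence of the
eigenvalues and a crude lower bound are enough.

Besides the defining properties of $\Phi$ and $\Phi_V$ and classical facts on
surfaces, lattices and automorphic forms, we quote two results on torsion. They are the formula
for Enriques surfaces \cite{Y04} and X.~Ma's anomaly formula \cite{MaX}, which
is already needed to know that $\tau(Y)$ is well defined.

Several of the ideas have appeared elsewhere. S.~Ma \cite{MaS} proved that
$\Phi_V$ is a quasi-pullback of $\Phi$ up to a constant. This is pointed out
in \cite[\S8.3]{DY} but is not used in the proof there; we rederive it in
order to follow the constants. The local model of our degeneration and its
vanishing cycle occur in \cite{Y04} and \cite[\S2.3]{KMY}. Those papers, like
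the recent \cite[\S7.4]{EF}, determine the logarithmic divergence, while here
the constant term matters. Our splitting of the heat operator is that of
Cheeger, Gromov and Taylor \cite{CGT}, whose method also enters \cite{DY}, and
our proof of Hardy's inequality follows Carron \cite{Ca}. For general results
on spectra and determinants under conic degeneration, which we do not use, see
Ann\'e--Takahashi \cite{AT} and Sher \cite{Sh}.

Section~\ref{sec:products} deals with the Borcherds products and
Section~\ref{sec:torsion} with analytic torsion. In Section~\ref{sec:family}
we construct the smoothing and follow its periods. We study its spectrum in
Section~\ref{sec:spectrum} and its torsion in Section~\ref{sec:limit}, where
Theorem~\ref{thm:main} is proved.

\section{log-Enriques surfaces and Borcherds products}\label{sec:products}

\subsection{The canonical covering and the period}
For a lattice $L$, we write $L(m)$ for $L$ with its form multiplied by $m$.
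A \emph{root} is a vector of norm $-2$. If $L$ has signature $(2,n)$, put
$$
\Omega_L=\{[w]\in\PP(L\otimes\CC);\ \langle w,w\rangle=0,\
\langle w,\bar w\rangle>0\}.
$$
Let $\Omega_L^{+}$ be one of its two components and let $O^{+}(L)\subset O(L)$
be the stabilizer of $\Omega_L^+$.

Let $Y$ be as in Theorem~\ref{thm:main}. By \cite{Zh}, $Y=X/\iota$, where $X$
is a projective $K3$ surface with $k$ nodes $p_1,\dots,p_k$ and $\iota$ is an
involution whose fixed points are the nodes. Near $p_j$ we have
$X=\CC^2/\{\pm1\}$ and $\iota(z)=iz$. Fix a holomorphic $2$-form $\xi$ on $X$
with $\int_X\xi\wedge\bar\xi=1$. It satisfies $\iota^*\xi=-\xi$.

The involution lifts to the minimal resolution $\widetilde X$ and fixes the
exceptional curves pointwise. By \cite[Th.\,4.2.2]{Ni}, the anti-invariant
lattice $H^2(\widetilde X,\ZZ)^{-}$ is $\Lambda(2)$ for a unimodular lattice
$\Lambda$ of signature $(2,10-k)$. Hence $\Lambda$ is isometric to the total
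integral cohomology $H(V)$, with the Mukai pairing, of a Del Pezzo surface $V$
of degree $k$. When $k=8$, one takes $V=\PP^1\times\PP^1$ if $\Lambda$ is
even, and the blow-up of $\PP^2$ at a point if $\Lambda$ is odd.

The \emph{period} $\varpi(Y)\in\Omega_{H(V)}/O(H(V))$ is given by the class of
$\xi$ on $\widetilde X$. It is not orthogonal to any $d\in H(V)$ with
$d^2=-1$. Otherwise $d$ or $-d$ would be effective on $\widetilde X$ by
Riemann--Roch, while being orthogonal to an invariant ample class.

\subsection{The products $\Phi$ and $\Phi_V$}
An automorphic form of weight $m$ for $L$ is a holomorphic function $F$ on the
cone over $\Omega_L^+$, homogeneous of degree $-m$ and $O^+(L)$-invariant up
to a character of finite order. We view its Petersson norm
$$
\|F(w)\|=(\langle w,\bar w\rangle/2)^{m/2}\,|F(w)|
$$
as an $O(L)$-invariant function on $\Omega_L$.

The anti-invariant lattice of the $K3$ covering of an Enriques surface is
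$N=\mathbb U\oplus\mathbb U(2)\oplus\mathbb E_8(-2)$. The function $\Phi$ of
\cite{B96} is an automorphic form of weight $4$ for $N$. Its divisor is the
reduced sum of the hyperplanes $d^{\perp}$, where $d$ runs over the roots.

For $\sigma\in\{0,1\}$, define integers $c_k^{\sigma}(l)$ by
$$
\sum_l c_k^{\sigma}(l)\,\qq^{l}
=g_\sigma\cdot\Bigl(\sum_{n\in\ZZ+\sigma/2}\qq^{n^2}\Bigr)^{k},
$$
where $\eta_m=\qq^{m/24}\prod_{n\geq1}(1-\qq^{mn})$ and
$$
g_0=\eta_1^{-8}\eta_2^{8}\eta_4^{-8}=\qq^{-1}+8+\cdots,
\qquad
g_1=-8\,\eta_2^{-16}\eta_4^{8}=-8+\cdots.
$$
For $z\in H^2(V,\CC)$ with $\Im z$ K\"ahler and $(\Im z)^2$ large, set
\begin{equation}\label{eq:product}
\Phi_V(1,z,z^2/2)=e^{\pi i\langle c_1(V),z\rangle}
\prod_{\sigma=0,1}\ \prod_{\alpha}
\bigl(1-e^{2\pi i\langle\alpha,z\rangle}\bigr)^{c_k^{\sigma}(\alpha^2)}.
\end{equation}
Here $\alpha$ runs over the non-zero elements of
$H^2(V,\ZZ)+\frac{\sigma}{2}c_1(V)$ in the effective cone. By
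\cite[Th.\,13.3]{B98} and \cite{Y09}, $\Phi_V$ extends to an automorphic form
of weight $k+4$ for $H(V)$, whose divisor is the reduced sum of the
$d^{\perp}$ with $d^2=-1$. In particular $\|\Phi_V(\varpi(Y))\|\neq0$.

A non-zero exponent in \eqref{eq:product} requires $\alpha^2\geq-1$ if
$\sigma=0$, and $\alpha^2>0$ if $\sigma=1$. By Riemann--Roch, applied to
$\alpha$ or to $2\alpha$, exactly one of $\pm\alpha$ is then effective, namely
the one with positive degree against $c_1(V)$. So $\Phi_V$ depends only on the
pair $(H^2(V,\ZZ),c_1(V))$.

\subsection{The quasi-pullback of $\Phi$}
For $d\in L$ with $d^2<0$, consider the function
$$
\nu_d(w)=\frac{|\langle w,d\rangle|}{(|d^2|\,\langle w,\bar w\rangle)^{1/2}}
$$
on $\Omega_L$. It does not change when the form of $L$ is multiplied by a
positive number.

\begin{proposition}\label{prop:pullback}
There is an absolute constant $c_0>0$ with the following property. Let
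$d_1,\dots,d_k\in N$ be mutually orthogonal roots with orthogonal complement
$H(V)(2)$. Then $\|\Phi\|/(\nu_{d_1}\cdots\nu_{d_k})$ extends continuously to
$\Omega_N$, and its restriction to $\Omega_{H(V)}$ is
$c_0(8\pi^2)^{k/2}\|\Phi_V\|$.
\end{proposition}

\begin{proof}
The extension exists because $\Phi/\prod_j\langle\cdot,d_j\rangle$ is
holomorphic.

\emph{(Step 1)} Let $k=1$. The restriction of $\Phi/\langle\cdot,d_1\rangle$
to $d_1^{\perp}$ is a non-zero form of weight $5$ for a subgroup of finite
index in $O^+(H(V))$. It vanishes on the divisor of $\Phi_V$, since the
vectors of norm $-1$ in $H(V)$ are roots of $N$. Its quotient by $\Phi_V$ is
holomorphic of weight $0$ on a domain of dimension $9$, hence constant by the
Koecher principle. The resulting $c_0$ is independent of $d_1$, because $O(N)$
is transitive on roots \cite[Th.\,2.13]{Na}.

\emph{(Step 2)} Let $V'$ be a Del Pezzo surface of degree $m$ obtained by
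blowing up a point of $V$, and let $E$ be the exceptional class. Then
$H(V')=H(V)\oplus\ZZ E$ and $c_1(V')=c_1(V)-E$. We claim that
\begin{equation}\label{eq:blowup}
\bigl(\Phi_{V'}/\langle\cdot,E\rangle\bigr)\big|_{E^{\perp}}=-2\pi i\,\Phi_V .
\end{equation}
The exponents in \eqref{eq:product} are $O(e^{C\sqrt{|\alpha^2|}})$, and
$\langle\alpha,y\rangle^2\geq\alpha^2y^2$ when $y^2>0$. So the product for
$V'$ converges absolutely and locally uniformly where $y=\Im z$ is nef and
$y^2$ is large. We may thus restrict it to $E^\perp$ factor by factor.

Write a class on $V'$ with non-zero exponent as $\alpha'=\alpha+nE$, where
$\alpha\in H^2(V,\ZZ)+\frac\sigma2c_1(V)$ and $n\in\ZZ+\frac{\sigma}{2}$. The
only factor with $\alpha=0$ is $1-e^{2\pi i\langle E,z\rangle}$. It has
exponent $1$ and yields $-2\pi i$. If $\alpha\neq0$, then $\alpha'$ is
effective exactly when $\alpha$ is, because one of $\pm\alpha'$ is effective
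and push-forward preserves effectivity. Now \eqref{eq:blowup} follows from
$\sum_n c_m^{\sigma}(\alpha^2-n^2)=c_{m+1}^{\sigma}(\alpha^2)$. In terms of
norms, it says that $\|\Phi_{V'}\|/\nu_E$ restricts to
$(8\pi^2)^{1/2}\|\Phi_V\|$.

\emph{(Step 3)} Let $k$ be arbitrary. Moving $d_1$ into $\mathbb U$, we see
that $d_1^{\perp}=L(2)$, where
$L\cong\langle1\rangle\oplus\mathbb U\oplus\mathbb E_8(-1)$. In $L$ the
vectors $d_2,\dots,d_k$ have norm $-1$, so they split off. Hence $L=H(V_1)$,
where $V_1$ is the blow-up of $V$ at $k-1$ general points and $d_2,\dots,d_k$
are the exceptional classes. Apply Step 1 to $V_1$, and then apply Step 2
to each of the $k-1$ blow-ups.
\end{proof}

\section{Analytic torsion for Enriques and log-Enriques surfaces}
\label{sec:torsion}

Let $(Z,\gamma)$ be a compact K\"ahler orbifold of dimension $2$, with volume
form $\gamma^2/2$. Let $\zeta_q(s)$ be the spectral zeta function of
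$\square_q=(\bar\partial+\bar\partial^*)^2$ on $(0,q)$-forms. Since
$\zeta_1=\zeta_0+\zeta_2$, the analytic torsion is given by
\begin{equation}\label{eq:torsion}
\log\tau(Z,\gamma):=-\sum_q(-1)^q q\,\zeta_q'(0)=\zeta_0'(0)-\zeta_2'(0).
\end{equation}
If a holomorphic involution $\iota$ preserves $\gamma$, the equivariant zeta
functions count each eigenvalue with the trace of $\iota^*$ on its eigenspace.
With these, \eqref{eq:torsion} gives the equivariant torsion
$\tau_{\ZZ_2}(Z,\gamma)$.

\begin{theorem}[{Yoshikawa \cite[Ths.\,5.7, 8.2, 8.3]{Y04}}]\label{thm:enriques}
There is a constant $C_{\rm E}>0$ such that
$$
\Vol(Z,\gamma)\,\tau_{\ZZ_2}(Z,\gamma)=C_{\rm E}\,\|\Phi(\varpi(Z))\|^{-1/2}
$$
for every smooth $K3$ surface $Z$ with a free holomorphic involution and every
invariant K\"ahler form $\gamma$. Here $\varpi(Z)\in\Omega_N/O(N)$ is the
period.
\end{theorem}

Now let $\gamma$ and $\omega$ be orbifold K\"ahler forms on $Y$, with $\omega$
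Ricci-flat. We use the same letters for their lifts to $X$. Let $(Z,m)$ be
$(X,2)$ or $(Y,4)$. Then $H^1(Z,\OO_Z)=0$, and the $L^2$-metric on
$H^2(Z,\OO_Z)$ does not depend on the K\"ahler form. So the anomaly formula
for Quillen metrics on orbifolds \cite[Th.\,0.1]{MaX} reads
\begin{equation}\label{eq:anomaly}
\log\frac{\tau(Z,\gamma)\Vol(Z,\gamma)}{\tau(Z,\omega)\Vol(Z,\omega)}
=\frac1{24}\int_Z\log\Bigl(\frac{\gamma^2}{\omega^2}\Bigr)c_2(Z,\gamma)
+e_m\sum_{j=1}^{k}\log\frac{\gamma^2}{\omega^2}(p_j),
\end{equation}
where
$$
e_m=\frac1m\sum_{g^m=1,\ g\neq1}\frac{-g}{(1-g)^3},
\qquad e_2=\frac1{16},\quad e_4=\frac5{32}.
$$
The summand is the coefficient of $c_1=y_1+y_2$ in the equivariant Todd class
$(1-ge^{-y_1})^{-1}(1-ge^{-y_2})^{-1}$; compare \cite[\S8.1]{DY}.

\begin{lemma}\label{lem:invariant}
Put $\rho=\xi\wedge\bar\xi/(\gamma^2/2)$. For every $\gamma$ as above,
$$
\Vol(X,\gamma)\,\tau_{\ZZ_2}(X,\gamma)\prod_{j=1}^k\rho(p_j)^{1/4}
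=2^{1-k/4}\,\tau(Y)^2 .
$$
In particular $\tau(Y)$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
Forms on $Y$ are invariant forms on $X$, so
$\tau(Y,\gamma)^2=\tau(X,\gamma)\tau_{\ZZ_2}(X,\gamma)$. Subtract
\eqref{eq:anomaly} for $X$ from twice \eqref{eq:anomaly} for $Y$. The
integrals cancel and $2e_4-e_2=1/4$. Hence the left side in the lemma is the
same for $\gamma$ and for $\omega$. For $\omega$ the form $\xi$ is parallel.
This gives $\rho=\Vol(X,\omega)^{-1}$, and also $\zeta_0=\zeta_2$ on $X$, so
that $\tau(X,\omega)=1$. The left side is therefore
$(2\Vol(Y,\omega))^{1-k/4}\tau(Y,\omega)^2$.
\end{proof}

\begin{remark}
By \eqref{eq:anomaly} and the Gauss--Bonnet formula $\int_Yc_2=12-\frac34k$,
$$
\tau(Y)=\tau(Y,\gamma)\Vol(Y,\gamma)\prod_j(2\rho(p_j))^{5/32}
\exp\Bigl(\frac1{24}\int_Y\log(2\rho)\,c_2(Y,\gamma)\Bigr).
$$
Thus Theorem~\ref{thm:main} also covers the formulation for arbitrary metrics
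in \cite[\S8.1]{DY}.
\end{remark}

\section{A degenerating family of Enriques surfaces}\label{sec:family}

\subsection{The smoothing}

\begin{lemma}\label{lem:smoothing}
There are a smooth K\"ahler threefold $\XX$, a proper holomorphic map $f$ from
$\XX$ to a disc with $f^{-1}(0)=X$, and an extension of $\iota$ to an
involution of $\XX$ preserving $f$, with the following properties.
\begin{itemize}
\item[(1)] The $p_j$ are the only critical points of $f$ and the only fixed
points of $\iota$. Around each of them there are coordinates in which
$f=x_1^2+x_2^2+x_3^2$ and $\iota(x)=-x$.
\item[(2)] The form $\xi$ extends to a nowhere vanishing anti-invariant
section of the relative canonical bundle, and $X_\epsilon=f^{-1}(\epsilon)$ is
a $K3$ surface for $\epsilon\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We shrink the disc whenever necessary. The form $\xi$ identifies $T_X$ with
the sheaf of orbifold $1$-forms. As $H^1(X,\OO_X)=0$, Hodge theory gives
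$H^0(X,T_X)=H^2(X,T_X)=0$. The first vanishing makes the Kuranishi family of
$X$ universal, so $\iota$ acts on it. The second implies that its base is
smooth and maps submersively to the product $\CC^k$ of the deformation spaces
of the nodes \cite{BW}.

A node is the cone $x_1^2+x_2^2+x_3^2=0$, where the $x_i$ are quadratic in
$z$. So $\iota$ acts by $x\mapsto-x$, and hence trivially on $\CC^k$. By
averaging, we find an invariant tangent vector of the base lying over
$(1,\dots,1)$. Restrict the family to a disc tangent to this vector in the
fixed locus of the base. The total space is then smooth, each $p_j$ is a
non-degenerate critical point, and $d\iota=-1$ there. In suitable coordinates,
$\iota(x)=-x$ and $f={}^t x\,S(x)\,x$, with $S$ symmetric, even and $S(0)=I$.
Replacing $x$ by $S(x)^{1/2}x$ gives (1).

Since $H^1(X,\OO_X)=0$ and $K_X\cong\OO_X$, (2) follows from cohomology and
base change. Finally, an invariant ample class in
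$H^2(X,\ZZ)=(R^2f_*\ZZ)_0$ maps to zero in $(R^2f_*\OO_\XX)_0$, because
$\iota$ acts on the latter by $-1$. So it comes from a line bundle on $\XX$.
This bundle is relatively ample, and hence $\XX$ is K\"ahler.
\end{proof}

\subsection{A K\"ahler metric on the total space}
On $\CC^3\setminus\{0\}$ put
$$
r=|x|^{1/2},\qquad \kappa=\tfrac i2\partial\bar\partial r^2 .
$$
The form $\kappa$ is $U(3)$-invariant and homogeneous under dilations. At
$(1,0,0)$ its metric is $\frac14|dx_1|^2+\frac12|dx_2|^2+\frac12|dx_3|^2$. So
$\kappa$ is K\"ahler and $|dr|_\kappa=1$. Let
$Q_\epsilon=\{x_1^2+x_2^2+x_3^2=\epsilon\}$. The map
$x=2^{-1/2}(z_1^2-z_2^2,\ i(z_1^2+z_2^2),\ 2z_1z_2)$ identifies
$\CC^2/\{\pm1\}$ with $Q_0$, and under it
\begin{equation}\label{eq:cone}
r=|z|,\qquad dx_1\wedge dx_2/x_3=2\sqrt2\,i\,dz_1\wedge dz_2 .
\end{equation}
In particular $\kappa|_{Q_0}$ is the flat orbifold metric.

\begin{lemma}
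After rescaling $f$ and the coordinates $x$, there is an invariant K\"ahler
form $\gamma_\XX$ on $\XX\setminus\{p_1,\dots,p_k\}$ which equals $\kappa$ on
disjoint balls $\{r\leq2\}$ around the $p_j$.
\end{lemma}

\begin{proof}
An invariant K\"ahler form $\beta$ on $\XX$ equals
$\frac i2\partial\bar\partial\phi$ near $p_j$, with $\phi$ even. After
subtracting a pluriharmonic polynomial, $\phi$ is comparable to $|x|^2$ on a
small ball. Take $M$ large. The regularized maximum \cite[I.5.18]{De} of $|x|$
and $M\phi-1$ is even, and it is smooth and strictly plurisubharmonic off $0$.
It equals $|x|$ near the center and $M\phi-1$ near the boundary. So it glues
$\kappa$ to $M\beta$. Now replace $(x,f,\gamma_\XX)$ by
$(sx,s^2f,s\gamma_\XX)$ with $s$ large.
\end{proof}

Extend $r$ to $\XX$ by the constant $2$. Let $\gamma_\epsilon$ and
$\xi_\epsilon$ be the restrictions of $\gamma_\XX$ and $\xi$ to $X_\epsilon$,
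and put $\rho_\epsilon=\xi_\epsilon\wedge\bar\xi_\epsilon/(\gamma_\epsilon^2/2)$.
Then $\gamma_0$ is an orbifold K\"ahler form on $X_0=X$, and $|dr|\leq1$ on
every fiber. From now on $0\leq\epsilon\leq\epsilon_0$ with $\epsilon_0$
small, and $c,C$ denote positive constants independent of $\epsilon$ and of
the parameter $\delta\in(0,1]$ below.

\begin{lemma}\label{lem:geometry}
The fibers have the following properties.
\begin{itemize}
\item[(1)] For fixed $\delta$, the family $X_\epsilon\cap\{r\geq\delta\}$ is
equivariantly $C^\infty$-trivial near $\epsilon=0$. Its complex structure,
$\gamma_\epsilon$ and $\xi_\epsilon$ vary smoothly with $\epsilon$.
\item[(2)] We have $C^{-1}\leq\rho_\epsilon\leq C$. There is $b>0$,
independent of $\epsilon$, such that the exponential map of $X_\epsilon$ at
any smooth point $x$ is $2$-bi-Lipschitz on the ball of radius $3b\,r(x)$.
\item[(3)] Every smooth function $u$ on $X_\epsilon$ satisfies
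$\|u/r\|_{L^2}\leq\|du\|_{L^2}+2\|u\|_{L^2(r\geq1)}$.
\item[(4)] $\Vol(X_\epsilon,\gamma_\epsilon)\to\Vol(X,\gamma_0)$ as
$\epsilon\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is Ehresmann's theorem, since the cone $Q_0$ is transverse to the
spheres. Part (2) holds on $\{r\geq1\}$ by compactness. The dilations of
$\CC^3$ permute the quadrics, rescale $\kappa$, and preserve the pointwise
norm of $dx_1\wedge dx_2/x_3$. So they reduce (2) on $\{r\leq1\}$ to the
compact sphere $\{r=1\}\subset\CC^3$, near which $f$ is a submersion.

Since $r^2$ is a K\"ahler potential on the surface $Q_\epsilon$, the
Laplace--Beltrami operator of $Q_\epsilon$ satisfies $\Delta r^2=8$. Hence
$\Delta\log r=(4-2|dr|^2)/r^2\geq2/r^2$. For a compactly supported Lipschitz
function $v$ on $Q_\epsilon$, integration by parts gives
$$
2\|v/r\|_{L^2}^2\leq\int|v|^2\Delta\log r\leq2\|v/r\|_{L^2}\|dv\|_{L^2}.
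$$
So $\|v/r\|_{L^2}\leq\|dv\|_{L^2}$. For $\epsilon=0$ this is the classical
Hardy inequality on $\RR^4$. Taking $v=\min(1,2-r)\,u$ yields (3). With $u=1$,
(3) shows that $X_\epsilon\cap\{r\leq\delta\}$ has volume at most $C\delta^2$.
Together with (1), this gives (4).
\end{proof}

\subsection{Behavior of $\Phi$ as $\epsilon\to0$}
We write $\sim$ when the ratio of the two sides tends to $1$ as $\epsilon\to0$.

\begin{proposition}\label{prop:period}
We have
$$
\|\Phi(\varpi(X_\epsilon))\|\sim
c_0\,(2\pi^4\epsilon)^{k/2}\,\|\Phi_V(\varpi(Y))\|\prod_{j=1}^k\rho_0(p_j)^{1/2}.
$$
\end{proposition}

\begin{proof}
Identify homology with cohomology. Identify the lattices
$H^2(X_\epsilon,\ZZ)^-$ with $N$, continuously in $\epsilon>0$. Near $p_j$,
the set $X_\epsilon\cap\{r\leq1\}$ is a disc bundle over the sphere
$S_j=Q_\epsilon\cap\RR^3$, which has self-intersection $-2$. As $\iota$
reverses the orientation of $S_j$, the classes $d_j=[S_j]$ are mutually
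orthogonal roots of $N$.

Let $W=X_\epsilon\cap\{r\geq1\}$, which we regard as independent of $\epsilon$
by Lemma~\ref{lem:geometry}~(1). The exact sequence of the pair
$(X_\epsilon,W)$ and the Thom isomorphism identify $H_2(W,\ZZ)$ with the
orthogonal complement of the $d_j$ in $H_2(X_\epsilon,\ZZ)$. In the same way,
$H_2(W,\ZZ)$ is the orthogonal complement of the exceptional curves in
$H_2(\widetilde X,\ZZ)$. These curves are invariant. Taking anti-invariant
parts, we get an isometry
$$
N\cap\{d_1,\dots,d_k\}^{\perp}\cong H^2(\widetilde X,\ZZ)^-\cong H(V)(2).
$$

Let $w_\epsilon\in N\otimes\CC$ be the class of $\xi_\epsilon$. Its periods
over cycles in $W$ converge to those of $\xi$. Near $p_j$, write
$\xi_\epsilon=\varphi_j(x)\,dx_1\wedge dx_2/x_3$ with $\varphi_j$ holomorphic
and nowhere zero. The sphere $S_j$ has radius $\sqrt\epsilon$ in $\RR^3$, so
$$
|\langle w_\epsilon,d_j\rangle|\sim4\pi\sqrt\epsilon\,|\varphi_j(0)|.
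$$
Hence $w_\epsilon$ converges to a vector $w_0$ which is orthogonal to the
$d_j$, represents $\varpi(Y)$, and satisfies
$\langle w_0,\bar w_0\rangle=1$ in $N\otimes\CC$. By \eqref{eq:cone},
$\rho_0(p_j)=32|\varphi_j(0)|^2$. Therefore
$\nu_{d_j}(w_\epsilon)^2\sim\pi^2\epsilon\,\rho_0(p_j)/4$, and the assertion
follows from Proposition~\ref{prop:pullback}.
\end{proof}

\section{The spectrum under the degeneration}\label{sec:spectrum}

Fix $q\in\{0,2\}$ and one of the two eigenspaces of $\iota^*$ on
$(0,q)$-forms. Let $\lambda_1(\epsilon)\leq\lambda_2(\epsilon)\leq\cdots$ be
all the eigenvalues of $\square_q$ for $(X_\epsilon,\gamma_\epsilon)$ on this
eigenspace, counted with multiplicity.

\begin{proposition}\label{prop:spectrum}
For every $n$, $\lambda_n(\epsilon)\to\lambda_n(0)$ as $\epsilon\to0$.
Moreover $1+\lambda_n(\epsilon)\geq c\sqrt n$, with $c>0$ independent of $n$
and $\epsilon$.
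\end{proposition}

\begin{proof}
\emph{(Step 1)} We reduce to functions. Write a form as $u$ if $q=0$ and as
$u\bar\xi_\epsilon$ if $q=2$. Since $(0,2)$-forms are self-dual,
$\bar\partial^*(u\bar\xi_\epsilon)=-*(\partial u\wedge\bar\xi_\epsilon)$. So
the Rayleigh quotient of $\square_q$ is $\|Du\|^2/\|u\|^2$, where the norms
are taken with respect to a measure $\mu$ and
$$
(D,\mu)=(\bar\partial,\ \gamma_\epsilon^2/2)\quad(q=0),\qquad
(D,\mu)=(\partial,\ \rho_\epsilon\gamma_\epsilon^2/2)\quad(q=2).
$$
By Stokes' theorem, $|\partial u|^2$ and $|\bar\partial u|^2$ have the same
integral against $\gamma_\epsilon^2$. Put $\|u\|_1^2=\|Du\|^2+\|u\|^2$. Then
Lemma~\ref{lem:geometry}~(2), (3) give
\begin{equation}\label{eq:hardy}
\|du\|+\|u/r\|\leq C\|u\|_1,
\qquad
\int_{r\leq\delta}|u|^2\,d\mu\leq C\delta^2\|u\|_1^2 .
\end{equation}

\emph{(Step 2)} For $\delta\leq\frac12$, let $\lambda_n^\delta(\epsilon)$ be
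the min-max values of the same quotient on functions of the same parity
supported in $\{r\geq\delta^2\}$. Then
$\lambda_n(\epsilon)\leq\lambda_n^\delta(\epsilon)$. By
Lemma~\ref{lem:geometry}~(1), $\lambda_n^\delta(\epsilon)\to\lambda_n^\delta(0)$
for fixed $\delta$. In particular $\lambda_n(\epsilon)$ stays bounded as
$\epsilon\to0$.

Let $\psi$ be $0$ for $r\leq\delta^2$, $1$ for $r\geq\delta$, and linear in
$\log r$ in between. Then $|d\psi|\leq1/(r|\log\delta|)$, so \eqref{eq:hardy}
gives
$$
\|\psi u\|\geq\|u\|-C\delta\|u\|_1,
\qquad
\|D(\psi u)\|\leq\|Du\|+C\|u\|_1/|\log\delta| .
$$
Apply this on the span of the first $n$ eigenfunctions. For all small $\delta$
and all small $\epsilon\geq0$ we obtain
$$
\lambda_n(\epsilon)\leq\lambda_n^\delta(\epsilon)
\leq\lambda_n(\epsilon)+C_n/|\log\delta| .
$$
Hence $\limsup_{\epsilon\to0}|\lambda_n(\epsilon)-\lambda_n(0)|\leq
C_n/|\log\delta|$. Letting $\delta\to0$ proves the convergence.

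\emph{(Step 3)} Take a maximal $b\delta$-separated subset of
$X_\epsilon\cap\{r\geq\delta\}$. The balls of radius $b\delta$ around its
points cover $\{r\geq\delta\}$. By Lemma~\ref{lem:geometry}~(2), (4), they are
uniformly bi-Lipschitz to Euclidean balls, their overlap is bounded, and their
number is at most $C\delta^{-4}$. If $u$ has mean zero on each of them,
Poincar\'e's inequality gives
$\int_{r\geq\delta}|u|^2d\mu\leq C\delta^2\|du\|^2$. With \eqref{eq:hardy},
this shows that $\|u\|^2\leq C\delta^2\|u\|_1^2$ on a subspace of codimension
at most $C\delta^{-4}$. By the min-max principle,
$1+\lambda_n(\epsilon)\geq C^{-1}\delta^{-2}$ whenever $n>C\delta^{-4}$. For
$n\geq2C$, take $\delta=(2C/n)^{1/4}$. For smaller $n$ the bound is trivial.
\end{proof}

\section{Behavior of the equivariant torsion}\label{sec:limit}

\subsection{The contribution of the nodes}
Call $a\in(0,1)$ \emph{admissible} for our family if $\iota$ moves every point
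of $X_\epsilon\cap\{r\geq1\}$ by a distance greater than $a$, for all
$\epsilon\in[0,\epsilon_0]$. The union of these sets is compact and contains
no fixed point, so all sufficiently small $a$ are admissible.

\begin{proposition}\label{prop:limit}
If $a$ is admissible, then
$$
\tau_{\ZZ_2}(X_\epsilon,\gamma_\epsilon)\sim
e^{k\,\ell_a(\epsilon)}\,\tau_{\ZZ_2}(X,\gamma_0),
$$
where the real number $\ell_a(\epsilon)$ depends only on $a$ and $\epsilon$,
and not on $k$, $Y$ or the family.
\end{proposition}

\begin{proof}
Fix once and for all an even function $\chi\in C_0^\infty(-1,1)$ equal to $1$
near $0$. For $\lambda\geq0$ put
$$
F_t(\lambda)=\int_{\RR}\chi(v/a)\cos(v\sqrt\lambda)\,
\frac{e^{-v^2/4t}}{\sqrt{4\pi t}}\,dv\quad(0<t\leq1),
\qquad F_t=0\quad(t>1),
$$
and $G_t(\lambda)=e^{-t\lambda}-F_t(\lambda)$. For $t\leq1$, $G_t$ is the same
integral with $1-\chi$ in place of $\chi$. Away from $v=0$, the Gaussian and
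each of its derivatives have $L^1$-norm $O(t)$. Six integrations by parts thus
give
\begin{equation}\label{eq:remainder}
|G_t(\lambda)|\leq Ct\,(1+\lambda)^{-3}\qquad(0<t\leq1).
\end{equation}
Let $q\in\{0,2\}$. Write $\square_{q,\epsilon}$ for the Laplacian of
$(X_\epsilon,\gamma_\epsilon)$ and $\zeta_{q,\epsilon}$ for its equivariant
zeta function.

\emph{(Step 1)} The trace of $\iota^*F_t(\square_{q,\epsilon})$ is an integral
over $x\in X_\epsilon$ involving only the smooth kernel of
$F_t(\square_{q,\epsilon})$ at $(\iota x,x)$. The wave operator
$\cos(v\sqrt{\square_{q,\epsilon}})$ propagates with speed at most $1$, on
orbifolds as on manifolds, by the usual energy estimate. So the integrand
vanishes where $r(x)\geq1$, since $a$ is admissible. Where $r(x)\leq1$, it is
determined by the ball of radius $a$ around $x$. This ball lies in one of the
$k$ copies of $Q_\epsilon\cap\{r<2\}$, on which the metric is $\kappa$ and the
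involution is $-1$. Hence, for $\epsilon\geq0$,
$$
\Tr\bigl(\iota^*F_t(\square_{q,\epsilon})\bigr)=k\,T_q(\epsilon,t),
$$
where $T_q(\epsilon,t)$ depends only on $q$, $a$, $\epsilon$ and $t$.

\emph{(Step 2)} Put
$$
R_{q,\epsilon}(t)=\Tr\bigl(\iota^*G_t(\square_{q,\epsilon})\bigr)
-\Tr\bigl(\iota^*G_t(\square_{q,0})\bigr).
$$
This is the difference of the sums
$\sum_n\{G_t(\lambda_n(\epsilon))-G_t(\lambda_n(0))\}$ for the two eigenspaces
of $\iota^*$. The zero eigenvalues cancel, because for every $\epsilon\geq0$
the kernel is spanned by the invariant function $1$ if $q=0$, and by the
anti-invariant form $\bar\xi_\epsilon$ if $q=2$. By
Proposition~\ref{prop:spectrum}, the other eigenvalues satisfy
$\lambda_n(\epsilon)\geq c\sqrt n$ for small $\epsilon$. With
\eqref{eq:remainder}, this gives
$$
|R_{q,\epsilon}(t)|\leq Ct\quad(t\leq1),\qquad
|R_{q,\epsilon}(t)|\leq Ce^{-ct}\quad(t>1).
$$
Each term of the sums tends to $0$ with $\epsilon$. By dominated convergence,
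first in $n$ and then in $t$, we get
$\int_0^\infty R_{q,\epsilon}(t)\,dt/t\to0$.

\emph{(Step 3)} For $\Re s>2$,
$$
\zeta_{q,\epsilon}(s)-\zeta_{q,0}(s)
=k\,Z_{q,\epsilon}(s)
+\frac1{\Gamma(s)}\int_0^\infty t^{s-1}R_{q,\epsilon}(t)\,dt,
$$
where
$$
Z_{q,\epsilon}(s)=\frac1{\Gamma(s)}\int_0^1
t^{s-1}\{T_q(\epsilon,t)-T_q(0,t)\}\,dt .
$$
The term containing $R_{q,\epsilon}$ is holomorphic for $\Re s>-1$, and its
derivative at $0$ tends to $0$ by Step 2. So $Z_{q,\epsilon}$, like the zeta
functions, continues meromorphically to $\Re s>-1$ and is regular at $0$. By
Step 1 it depends only on $q$, $a$ and $\epsilon$. In view of
\eqref{eq:torsion}, the proposition holds with
$\ell_a(\epsilon)=Z_{0,\epsilon}'(0)-Z_{2,\epsilon}'(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $\epsilon>0$ the involution of $X_\epsilon$ is free, so
Theorem~\ref{thm:enriques} gives
$$
C_{\rm E}=\Vol(X_\epsilon,\gamma_\epsilon)\,
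\tau_{\ZZ_2}(X_\epsilon,\gamma_\epsilon)\,\|\Phi(\varpi(X_\epsilon))\|^{1/2}.
$$
Let $a$ be admissible. Apply Lemma~\ref{lem:geometry}~(4),
Proposition~\ref{prop:limit} and Proposition~\ref{prop:period} to the three
factors. Then use Lemma~\ref{lem:invariant} with $\gamma=\gamma_0$. We find
$$
C_{\rm E}\sim2\sqrt{c_0}\,
\bigl(\pi\epsilon^{1/4}e^{\ell_a(\epsilon)}\bigr)^{k}\,
\tau(Y)^2\,\|\Phi_V(\varpi(Y))\|^{1/2}.
$$
The last two factors are positive and independent of $\epsilon$. Hence the
limit
$$
B_a=\lim_{\epsilon\to0}
\bigl(\pi\epsilon^{1/4}e^{\ell_a(\epsilon)}\bigr)^{-1/2}
$$
exists in $(0,\infty)$, and it depends only on $a$. With
$A=(C_{\rm E}/(2\sqrt{c_0}))^{1/2}$ we obtain
$$
\tau(Y)\,\|\Phi_V(\varpi(Y))\|^{1/4}=AB_a^{k}.
$$
Given any two surfaces, with the same or different numbers of singular points,
a sufficiently small $a$ is admissible for both. So the number
$B=\bigl(A^{-1}\tau(Y)\|\Phi_V(\varpi(Y))\|^{1/4}\bigr)^{1/k}$ is the same for
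all $Y$ and all $k$. \qed

\end{document}
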